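\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vin}[1]{#1^{\mathrm{in}}}
\newcommand{\vout}[1]{#1^{\mathrm{out}}}
\DeclareMathOperator{\cycw}{cycw}
\DeclareMathOperator{\dtw}{dtw}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

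\title[Hitting cycles along an optimal packing]{Hitting cycles through prescribed vertices along an optimal packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a set of vertices of a graph, and let $\cC$ be a collection of vertex-disjoint cycles that covers as many vertices of $S$ as possible. We prove that all cycles through $S$ can be hit by choosing at most $c\,|S\cap V(C)|$ vertices from each $C\in\cC$. Here $c=1$ for undirected and for directed graphs, $c=2$ for bidirected graphs, and $c=5$ for mixed graphs. The first three constants are optimal, even as bounds on the total size of the hitting set.

In particular, the theorem of Bowler, Ghorbani, Gut, Jacobs and Reich that gives the constant $1$ for bidirected graphs is false; we replace it by an exact min-max theorem. The undirected case answers a question of theirs in a strong form. An earlier answer, by Bai and Yan, relies on the false bidirected statement. As an application, we lower the factor in the bound on directed tree-width in terms of cycle-width from $9$ to $2$.
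\end{abstract}

\maketitle

\section{Introduction}

If disjoint cycles can visit only few vertices of a set $S$, how many vertices are needed to hit all cycles through $S$? Call such cycles \emph{$S$-cycles}. The classical way to bound the size of a hitting set is by the number $k$ of disjoint cycles. In undirected graphs $O(k\log k)$ vertices suffice, as shown by Erd\H{o}s and P\'osa~\cite{EP} for all cycles and by Pontecorvi and Wollan~\cite{PW} for $S$-cycles, and the logarithm is necessary. For $S$-cycles in directed graphs one has to pass to half-integral packings~\cite{KKKK}.

Bowler, Ghorbani, Gut, Jacobs and Reich~\cite{BGGJR} obtained a linear bound by counting the visited vertices of $S$ instead. A \emph{packing} in a graph $G$ is a possibly empty collection $\cC$ of vertex-disjoint cycles, and $V(\cC)$ and $E(\cC)$ denote the sets of vertices and edges on these cycles. Put
\begin{align*}
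 \nu(G,S)&:=\max\{|S\cap V(\cC)| : \cC \text{ is a packing in } G\},\\
 \tau(G,S)&:=\min\{|X| : X\subseteq V(G)\text{ hits all $S$-cycles}\}.
\end{align*}
A packing that attains the maximum is \emph{$S$-optimal}.

\begin{theorem}[{\cite[Theorem~2.7]{BGGJR}}]\label{thm:old}
Every directed graph $D$ and every $S\subseteq V(D)$ satisfy $\tau(D,S)\le\nu(D,S)$.
\end{theorem}

\noindent They left the undirected case open.

\begin{question}[\cite{BGGJR}]\label{q:undirected}
Does $\tau(G,S)\le\nu(G,S)$ hold for all undirected graphs $G$ and all $S\subseteq V(G)$?
\end{question}

Theorem~2.3 of~\cite{BGGJR} asserts the same inequality for bidirected graphs. Bai and Yan~\cite{BY} reduced Question~\ref{q:undirected} to that assertion and concluded that the answer is positive. However, the bidirected inequality fails, already on six vertices.

\begin{proposition}\label{prop:bidirected}
For every $k\ge1$ there are a bidirected graph $B_k$ and a set $S_k\subseteq V(B_k)$ with $\nu(B_k,S_k)=k$ and $\tau(B_k,S_k)=2k$.
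\end{proposition}

\noindent Theorem~\ref{thm:old} is not affected, since it also follows from its edge-version \cite[Theorem~2.2]{BGGJR} by splitting vertices. The argument of~\cite{BY}, though, does not settle Question~\ref{q:undirected}.

We determine the correct constant for bidirected graphs and answer Question~\ref{q:undirected}. We also extend the linear bound to \emph{mixed graphs}, in which directed and undirected edges occur together. In each case we prove a \emph{local version}: the hitting set can be found on any given optimal packing, with a separate bound for each of its cycles.

\begin{theorem}\label{thm:main}
Let $G$ be an undirected, directed, bidirected or mixed graph, let $S\subseteq V(G)$, and let $\cC$ be an $S$-optimal packing. Then some set $X\subseteq V(\cC)$ hits all $S$-cycles of $G$ and satisfies
\[
 |X\cap V(C)|\le c\,|S\cap V(C)|\qquad\text{for every } C\in\cC,
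\]
where $c=1$ if $G$ is undirected or directed, $c=2$ if $G$ is bidirected, and $c=5$ if $G$ is mixed. In particular, $\tau(G,S)\le c\,\nu(G,S)$.
\end{theorem}

\noindent With the examples in Section~\ref{subsec:examples}, this gives the following values for the best possible constant~$c$.

\begin{center}
\medskip
\begin{tabular}{c|c|c|c|c}
 & \textbf{undirected} & \textbf{directed} & \textbf{bidirected} & \textbf{mixed}\\ \hline
 $\tau\le c\,\nu$ & $1$ & $1$ (see \cite{BGGJR}) & $2$ & between $2$ and $5$\\ \hline
 local version & $1$ & $1$ & $2$ & between $3$ and $5$
\end{tabular}
\medskip
\end{center}

\noindent We have not determined the optimal constants for mixed graphs.

There are three separate proofs. For undirected graphs, we use the integral duality theorem for $b$-factors to pass from packings to the cycle space, and then choose the hitting set as a basis of a matroid. For bidirected and directed graphs, weighted matching duality yields an exact min-max theorem for arbitrary integer weights (Theorem~\ref{thm:minmax}). For mixed graphs no such duality is to be expected, since it is NP-hard to decide whether some packing covers all vertices~\cite{HKMPSY}. There we construct a potential in a residual graph directly.

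\medskip

The application of Theorem~\ref{thm:old} in~\cite{BGGJR} concerns \emph{cycle-width}, a parameter with which Hatzel, Rabinovich and Wiederrecht~\cite{HRW} linked directed tree-width~\cite{JRST} to matching theory. Giannopoulou, Kreutzer and Wiederrecht~\cite{GKW} bounded directed tree-width by a quadratic function of cycle-width, and \cite{BGGJR} gives the bound $9\cycw(D)-2$. The weighted form of our theorem leads to a smaller factor.

\begin{corollary}\label{cor:dtw}
Every directed graph $D$ satisfies $\dtw(D)\le2\cycw(D)$.
\end{corollary}

\noindent The factor cannot be lowered below $3/2$, and for the associated cops and robber game we show that $3/2$ is the exact value. We also show that the bound on bidirected tree-width in~\cite{BGGJR} remains valid despite Proposition~\ref{prop:bidirected}.

\medskip

Section~\ref{sec:proofs} contains the proof of Theorem~\ref{thm:main} and the examples. Section~\ref{sec:width} contains the application.

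All graphs are finite and may have parallel edges, but no loops. Two parallel edges can form a cycle. Directed edges are called \emph{arcs}. We write $\N$ for the non-negative integers and $f(A)$ for $\sum_{a\in A}f(a)$. For a vertex set $U$, the sets of edges with both ends and with exactly one end in $U$ are $E[U]$ and $\delta(U)$.

\section{Proof of the main theorem}\label{sec:proofs}

\subsection{The local version in undirected graphs}\label{subsec:undirected}

We need two classical results. Let $H$ be an undirected graph and $b\colon V(H)\to\N$. A \emph{$b$-factor} is a set of edges containing exactly $b(v)$ edges at each vertex $v$. The convex hull of the $b$-factors is given by the equations $x(\delta(v))=b(v)$ for $v\in V(H)$ and the inequalities
\begin{align}
 0\le x(e)&\le1 &&(e\in E(H)),\label{eq:bounds}\\
 x(E[U])+x(J)&\le\tfrac12\bigl(b(U)+|J|-1\bigr) &&(U\subseteq V(H),\ J\subseteq\delta(U),\ b(U)+|J|\text{ odd}).\label{eq:blossom}
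\end{align}
This system is totally dual integral. Enumerate its inequalities, and let $\sigma_i(x)$ be the \emph{slack} of the $i$-th one, that is, its right-hand side minus its left-hand side. The existence of an integral optimal dual solution then reads as follows.

\begin{theorem}[{see \cite{CP} and \cite[Chapter~33]{Sch}}]\label{thm:bfactor}
Suppose that $H$ has a $b$-factor. Let $f\colon E(H)\to\Z$, and let $f^*$ be the maximum weight of a $b$-factor. Then there are $\lambda_i\in\N$ such that
\[
 f^*-f^\intercal x=\sum_i\lambda_i\sigma_i(x)
\]
for every $x\in\mathbb R^{E(H)}$ with $x(\delta(v))=b(v)$ for all $v\in V(H)$.
\end{theorem}

\begin{theorem}[{Rado and Perfect; see \cite[Section~11.2]{Ox}}]\label{thm:rado}
Let $(E_t)_{t\in T}$ be a finite family of subsets of a matroid with rank function $r_0$. Call $I\subseteq T$ independent if there are distinct representatives $e_t\in E_t$, for $t\in I$, that form an independent set. This defines a matroid on $T$, with rank function
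\[
 r(A)=\min_{A'\subseteq A}\Bigl(|A\setminus A'|+r_0\bigl(\textstyle\bigcup_{t\in A'}E_t\bigr)\Bigr).
\]
\end{theorem}

For a set $Z$ of edges, let $d_Z(v)$ be the number of edges of $Z$ at $v$. We call $Z$ \emph{even} if all these numbers are even. Our first step replaces the requirement that cycles be disjoint by prices on the vertices. It is essential that the prices are integers.

\begin{lemma}\label{lem:prices}
Let $G$ be an undirected graph and $S\subseteq V(G)$. There is a function $p\colon V(G)\to\N$ such that every even set $Z\subseteq E(G)$ satisfies
\[
 \varphi(Z):=\sum_{v\in V(G)}\bigl(\mathbf 1_S(v)-p(v)\bigr)\frac{d_Z(v)}2\ \le\ \nu(G,S)-p(V(G)).
\]
\end{lemma}

\begin{proof}
Obtain $H$ from $G$ by attaching a new triangle $vv'v''$ at every vertex $v$. Set $b(v)=2$ and $b(v')=b(v'')=1$. Let $f$ be $1$ on the edges $v'v''$ with $v\in S$, and $0$ elsewhere. For each $v$, a $b$-factor contains either $vv'$ and $vv''$, or else $v'v''$ and two edges of $G$ at $v$. So the $b$-factors of $H$ correspond to the packings in $G$, and $f^*=\nu(G,S)$.

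Given an even set $Z$, put $\ell_v:=1-d_Z(v)/2$. This is an integer and at most $1$, but it may be negative. Extend the characteristic vector of $Z$ to an integral vector $x$ on $E(H)$ by
\[
 x(vv')=x(vv'')=\ell_v,\qquad x(v'v'')=1-\ell_v.
\]
Then $x$ satisfies all degree equations. We claim that for each $i$ there is a set $I_i\subseteq V(G)$, not depending on $Z$, such that
\begin{equation}\label{eq:slack}
 \sigma_i(x)\ge\sum_{v\in I_i}\ell_v.
\end{equation}
This is clear for the inequalities~\eqref{eq:bounds}: their slack is $0$ or $1$ on the edges of $G$, and it is $\ell_v$ or $1-\ell_v\ge0$ on the triangle at $v$. By the degree equations, the slack of~\eqref{eq:blossom} is
\[
 \frac12\Bigl(\sum_{e\in J}(1-x(e))+\sum_{e\in\delta(U)\setminus J}x(e)\Bigr)-\frac12 .
\]
The edges of $G$ contribute non-negative terms to the bracket. The triangle at $v$ has zero or two edges in $\delta(U)$. Hence it contributes one of the expressions $0$, $1$, $2(1-\ell_v)$ and $2\ell_v$, and $U$ and $J$ determine which. Let $I_i$ be the set of those $v$ for which it is the last one. Then $\sigma_i(x)-\sum_{v\in I_i}\ell_v$ is at least $-1/2$. It is also an integer, and~\eqref{eq:slack} follows.

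Take the $\lambda_i$ from Theorem~\ref{thm:bfactor}, and let $p(v)$ be the sum of the $\lambda_i$ with $v\in I_i$. Then
\[
 \nu(G,S)-\sum_{v\in S}\frac{d_Z(v)}2=f^*-f^\intercal x\ge\sum_{v\in V(G)}p(v)\Bigl(1-\frac{d_Z(v)}2\Bigr),
\]
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for undirected graphs]
Take $p$ and $\varphi$ from Lemma~\ref{lem:prices}. Put $P:=\{v:p(v)>0\}$ and $T:=S\setminus P$. For $C\in\cC$ write
\[
 k_C:=\varphi(E(C))=|S\cap V(C)|-p(V(C)).
\]
Since $\varphi(E(\cC))=\nu(G,S)-p(V(\cC))$, the lemma shows that $P\subseteq V(\cC)$ and that
\begin{equation}\label{eq:phimax}
 \varphi(Z)\le\sum_{C\in\cC}k_C\qquad\text{for every even set } Z.
\end{equation}
Taking $Z=E(\cC)\setminus E(C)$ gives $k_C\ge0$. It suffices to find a set $Y\subseteq T\cap V(\cC)$ that hits all $S$-cycles of $G-P$ and has at most $k_C$ vertices on each $C\in\cC$. Indeed, $X:=P\cup Y$ is then as required, because $|P\cap V(C)|\le p(V(C))$.

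As in the proof of the undirected edge-version in~\cite{BGGJR}, we now work in a cycle space. Let $\cZ$ be the vector space over $\Z_2$ of the even edge sets of $G-P$. Regard each edge of $G-P$ as a coordinate functional on $\cZ$. Linear independence of these functionals defines a matroid on $E(G-P)$. For $t\in T$, let $E_t$ be the set of edges of $G-P$ at $t$. Let $\mathcal M$ be the matroid on $T$ given by Theorem~\ref{thm:rado}, and let $r$ be its rank function.

Every basis $Y$ of $\mathcal M$ hits all $S$-cycles of $G-P$. For suppose that a cycle $C'$ of $G-P-Y$ contains some $t\in T$. The representatives of the vertices of $Y$ vanish on $E(C')\in\cZ$, while an edge of $C'$ at $t$ does not. So $Y\cup\{t\}$ is independent, a contradiction.

We claim that every $\cD\subseteq\cC$ satisfies
\begin{equation}\label{eq:rank}
 r(T)\le r(T\cap V(\cD))+\sum_{C\in\cC\setminus\cD}k_C.
\end{equation}
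Put $A:=T\cap V(\cD)$. Extend a basis $I$ of $A$ to a basis $I\cup J$ of $\mathcal M$, where $J\subseteq T\setminus A$, and fix independent representatives $e_t$ for $t\in I\cup J$. By the rank formula there is a set $A'\subseteq A$ with $|I|=|A\setminus A'|+\dim W$, where $W$ is the span of $\bigcup_{t\in A'}E_t$. We have $|I\setminus A'|\le|A\setminus A'|$ and $|I\cap A'|\le\dim W$, so both are equalities. Thus $A\setminus A'\subseteq I$, and the $e_t$ with $t\in I\cap A'$ span $W$.

Independent functionals can be given arbitrary values. Hence there is a set $Z\in\cZ$ such that
\[
 e_t\notin Z\ \text{ for } t\in I\cap A',\qquad\qquad e_t\in Z\mathbin\triangle E(\cD)\ \text{ for } t\in(A\setminus A')\cup J.
\]
By the first condition, all of $W$ vanishes on $Z$, so $Z$ has no edge at a vertex of $A'$. Therefore the even set $Z\mathbin\triangle E(\cD)$ has degree at least $2$ at every vertex of $A\cup J$. At the vertices of $P$ it has the same degrees as $E(\cD)$. The coefficient $\mathbf 1_S(v)-p(v)$ is $1$ on $T$ and $0$ outside $P\cup T$, so
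\[
 \varphi(Z\mathbin\triangle E(\cD))\ge\varphi(E(\cD))+|J|=\sum_{C\in\cD}k_C+r(T)-r(A).
\]
Together with~\eqref{eq:phimax}, this proves~\eqref{eq:rank}.

Finally, apply Theorem~\ref{thm:rado} to the matroid $\mathcal M$ and the family that consists of $k_C$ copies of $T\cap V(C)$ for each $C\in\cC$. By~\eqref{eq:rank}, some $r(T)$ members of this family have distinct representatives that are independent in $\mathcal M$. They form a basis $Y\subseteq V(\cC)$ with $|Y\cap V(C)|\le k_C$ for every $C\in\cC$.
\end{proof}

\subsection{The local version in bidirected and directed graphs}\label{subsec:bidirected}

In a \emph{bidirected graph} $B$, every edge carries a sign $+$ or $-$ at each of its ends. A \emph{cycle} of $B$ is a cycle of the underlying graph whose two edges at each vertex have different signs there. We view a directed graph as a bidirected graph in which each arc has sign $-$ at its tail and $+$ at its head.

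Let $w\colon V(B)\cup E(B)\to\Z$. The \emph{weight} $w(C)$ of a cycle is the sum of $w$ over its vertices and edges, and the weight of a packing is the sum of the weights of its cycles. Given a function $p\colon V(B)\to\N$ and a finite family $\cQ$ of vertex sets of odd size, with repetitions allowed, put
\[
 \kappa(A):=p(A)+\sum_{Q\in\cQ}\Bigl\lfloor\frac{|Q\cap A|}2\Bigr\rfloor\qquad\text{for } A\subseteq V(B).
\]
We call $(p,\cQ)$ a \emph{$w$-cover} if $\kappa(V(C))\ge w(C)$ for every cycle $C$. Its \emph{size} is $\kappa(V(B))$.

\begin{theorem}\label{thm:minmax}
For every bidirected graph $B$ and every $w\colon V(B)\cup E(B)\to\Z$, the maximum weight of a packing equals the minimum size of a $w$-cover. If $B$ is directed, then the minimum is attained with $\cQ$ empty.
\end{theorem}

We derive this from the following theorem, using the standard correspondence between bidirected graphs and graphs with a perfect matching.

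\begin{theorem}[{Cunningham and Marsh~\cite{CM}; see \cite[Chapter~25]{Sch}}]\label{thm:CM}
Let $H$ be a graph with a perfect matching, let $f\colon E(H)\to\Z$, and let $f^*$ be the maximum weight of a perfect matching. Then there are $y_v\in\Z$ for $v\in V(H)$ and $z_U\in\N$ for the sets $U\subseteq V(H)$ of odd size such that
\[
 s(e):=y_u+y_v+\sum_{U\supseteq\{u,v\}}z_U-f(e)\ge0
\]
for every edge $e=uv$, and $f^*=\sum_vy_v+\sum_Uz_U(|U|-1)/2$.
\end{theorem}

\noindent If $H$ is bipartite, then one can take $z=0$ by Egerv\'ary's theorem \cite[Chapter~17]{Sch}.

\begin{proof}[Proof of Theorem~\ref{thm:minmax}]
Every packing $\cC$ and every $w$-cover satisfy
\begin{equation}\label{eq:weak}
 \sum_{C\in\cC}w(C)\le\sum_{C\in\cC}\kappa(V(C))\le\kappa(V(B)).
\end{equation}

For the converse, let $H$ have two vertices $v^+$ and $v^-$, joined by an edge $m_v$, for each $v\in V(B)$. For each edge $e$ of $B$ with sign $\alpha$ at $u$ and sign $\beta$ at $v$, add an edge between $u^\alpha$ and $v^\beta$, again called $e$. Put $f(e):=w(e)$ and $f(m_v):=-w(v)$. The edges $m_v$ form a perfect matching $M$. The perfect matchings of $H$ are exactly the sets
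\[
 N=E(\cC)\cup\{m_v:v\notin V(\cC)\}
\]
with $\cC$ a packing in $B$, and the weight of $\cC$ is $f(N)-f(M)$. So the maximum weight of a packing is $f^*-f(M)$.

Apply Theorem~\ref{thm:CM}. Summing $s$ over a perfect matching $N$ gives
\begin{equation}\label{eq:gap}
 f^*-f(N)=s(N)+\sum_Uz_U\,\frac{|N\cap\delta(U)|-1}2 .
\end{equation}
Put $p(v):=s(m_v)$. For each $U$, the set $Q_U:=\{v:m_v\in\delta(U)\}$ has odd size; let $\cQ$ contain $z_U$ copies of it. By~\eqref{eq:gap} with $N=M$, we have $\kappa(V(B))=f^*-f(M)$.

Now let $C$ be a cycle, and let $N$ be the perfect matching corresponding to $\{C\}$. By~\eqref{eq:gap} for $M$ and for $N$,
\[
 w(C)=s(M)-s(N)+\sum_Uz_U\,\frac{|M\cap\delta(U)|-|N\cap\delta(U)|}2 .
\]
As $N$ contains $m_v$ for all $v\notin V(C)$, we have $s(M)-s(N)\le p(V(C))$. For the same reason, the even integer $|M\cap\delta(U)|-|N\cap\delta(U)|$ is at most $|Q_U\cap V(C)|$. Hence $w(C)\le\kappa(V(C))$, and $(p,\cQ)$ is a $w$-cover. If $B$ is directed, then $H$ is bipartite and we take $z=0$.
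\end{proof}

\begin{corollary}\label{cor:weighted}
Let $B$ be a bidirected graph, let $w\colon V(B)\cup E(B)\to\Z$, and let $\cC$ be a packing of maximum weight. Then some $X\subseteq V(\cC)$ hits all cycles of positive weight and satisfies $|X\cap V(C)|\le2w(C)$ for every $C\in\cC$. If $B$ is directed, then $2w(C)$ can be replaced by $w(C)$.
\end{corollary}

\begin{proof}
Let $(p,\cQ)$ be a $w$-cover of minimum size, with $\cQ$ empty if $B$ is directed. Then equality holds throughout~\eqref{eq:weak}. So $w(C)=\kappa(V(C))$ for all $C\in\cC$, the function $p$ vanishes outside $V(\cC)$, and
\[
 \sum_{C\in\cC}2\Bigl\lfloor\frac{|Q\cap V(C)|}2\Bigr\rfloor=|Q|-1\qquad\text{for every }Q\in\cQ.
\]
Let $X$ consist of all $v$ with $p(v)>0$ and, for every $Q\in\cQ$ and $C\in\cC$, of $2\lfloor|Q\cap V(C)|/2\rfloor$ vertices of $Q\cap V(C)$. This set satisfies the stated bounds. It misses at most one vertex of each $Q$, so every cycle $C'$ that avoids $X$ has $w(C')\le\kappa(V(C'))=0$.
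\end{proof}

Taking $w=\mathbf 1_S$ proves Theorem~\ref{thm:main} for bidirected and for directed graphs.

\subsection{The local version in mixed graphs}\label{subsec:mixed}

A \emph{path} or \emph{cycle} in a mixed graph is a path or cycle of the underlying graph, traversed so that all its arcs point forwards. In particular, going back and forth along a single undirected edge is not a cycle. The \emph{strong components} are the subgraphs induced by the classes of mutually reachable vertices. The words \emph{component} and \emph{bridge} refer to the underlying graph.

Throughout this subsection, fix a mixed graph $G$, a set $S\subseteq V(G)$, and an $S$-optimal packing $\cC$ with a direction of traversal for each of its cycles. Put $S_1:=S\cap V(\cC)$ and $S_0:=S\setminus V(\cC)$. Our hitting set will contain $S_1$. We first modify $G$ in three steps.
\begin{enumerate}[label=(\roman*)]
\item Delete the edges at $S_1$ that are not on $\cC$, and orient the other edges at $S_1$ along $\cC$.
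\item Subdivide every undirected edge that has an end in $S_0$.
\item Replace every undirected edge that has an end in $V(\cC)$ by two opposite arcs. If the edge is on $\cC$, then $\cC$ uses the arc in its direction of traversal.
\end{enumerate}
The only new cycles are those of length two created in (iii), and they avoid $S$. So $\cC$ is still $S$-optimal. Every cycle that avoids $S_1$ survives, with the same vertices in $S$ and in $V(\cC)$. We may therefore assume that all edges at $V(\cC)$ are arcs.

Define a mixed graph $R$, the \emph{residual graph}, with vertex set $(V(G)\setminus V(\cC))\cup E(\cC)$. For $v\in V(\cC)$, let $\vin v$ and $\vout v$ be the arcs of $\cC$ that enter and leave $v$, viewed as vertices of $R$. For $v\notin V(\cC)$, let $\vin v=\vout v=v$. The edges of $R$ are
\begin{itemize}
\item the undirected edges of $G$;
\item for each arc of $G$ from $u$ to $v$ with $\vout u\ne\vin v$, a copy of it from $\vout u$ to $\vin v$;
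\item for each $v\in V(\cC)$, an arc $r_v$ from $\vout v$ to $\vin v$.
\end{itemize}
Call the arcs $r_v$ with $v\in S_1$ \emph{negative}, and let $R_0$ arise from $R$ by deleting them.

\begin{lemma}\label{lem:residual}
Every cycle $Z$ of $R$ contains at least as many negative arcs as vertices of $S_0$.
\end{lemma}

\begin{proof}
Remove from $E(\cC)$ the arcs that are vertices of $Z$. Add the edges of $G$ that correspond to edges of $Z$, oriented along $Z$. Consider a vertex $v\in V(\cC)$. If $r_v$ lies on $Z$, then $v$ loses both its arcs and gains none. Otherwise $v$ loses its entering arc exactly if it gains a new one, namely if $\vin v\in V(Z)$, and the same holds for its leaving arc. A vertex outside $V(\cC)$ gains one entering and one leaving edge if it lies on $Z$, and none otherwise. We thus obtain a packing that covers $S_0\cap V(Z)$ and all $v\in S_1$ with $r_v\notin E(Z)$. The lemma follows since $\cC$ is $S$-optimal.
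\end{proof}

The next lemma uses the argument behind Robbins' theorem for mixed graphs~\cite{BT}.

\begin{lemma}\label{lem:bridge}
Let $K$ be a strong component of $R_0$. Every edge $e$ of $K$ with an end in $S_0$ is a bridge of $K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:residual}, $e$ lies on no cycle of $K$. So $e$ is undirected, and neither of its ends $u,v$ reaches the other in $K-e$. Let $U$ and $U'$ be the sets of vertices reachable in $K-e$ from $u$ and from $v$, respectively. As $K$ is strongly connected, each of its vertices lies in $U\cup U'$ and reaches $u$ or $v$ in $K-e$. No vertex of $U$ reaches $v$ in $K-e$, and no vertex of $U'$ reaches $u$, so $U\cap U'=\emptyset$. No edge of $K-e$ can be traversed out of $U$ or out of $U'$. Hence $e$ is the only edge of $K$ between them.
\end{proof}

The \emph{pieces} of a strong component $K$ of $R_0$ are the vertex sets of the components of $K-S_0$. A \emph{labelling} gives each $K$ a \emph{level} $\psi(K)\in\N$ and a \emph{root}, which is either a piece of $K$ or empty. For $x\in V(K)$, put $\psi(x):=\psi(K)$, and let $\eps(x)$ be $0$ if $x$ lies in the root of $K$ and $1$ otherwise.

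A \emph{link} is a negative arc or an arc of $R_0$ between distinct strong components. Its \emph{cost} $q$ is $4$ in the first case and $0$ in the second. Note that every undirected edge lies inside a strong component.

\begin{lemma}\label{lem:labelling}
There is a labelling such that every link $e$, from $x$ to $y$ say, satisfies
\begin{equation}\label{eq:link}
 \psi(x)+\eps(x)-q(e)\le\psi(y)-\eps(y).
\end{equation}
\end{lemma}

\begin{proof}
We correct violations one at a time, in the manner of the Bellman--Ford algorithm. Start with all levels $0$ and all roots empty. In each \emph{step}, pick a link $e$ from $x$ to $y$ that violates~\eqref{eq:link}. Call $y$ the \emph{target} and $m:=\psi(x)+\eps(x)-q(e)$ the \emph{value} of the step. Let $K$ be the strong component containing $y$. Then $m>\psi(K)-\eps(y)$, and so
\begin{equation}\label{eq:value}
 m\ge\psi(K).
\end{equation}
Update $K$ as follows.
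\begin{enumerate}[label=(\alph*)]
\item If $y\notin S_0$, and either $m>\psi(K)$ or the root of $K$ is empty, then give $K$ level $m$ and make the piece containing $y$ its root.
\item Otherwise give $K$ level $m+1$ and the empty root.
\end{enumerate}
Levels never decrease. Each step either raises the level of $K$, or keeps it and turns an empty root into a non-empty one. To prove that the process ends, it thus suffices to bound the values of the steps.

For vertices $y,x$ of a strong component $K$, let $\gamma(y,x):=0$ if they lie in a common piece, and $\gamma(y,x):=2$ otherwise. If $\gamma(y,x)=2$, then every $y$--$x$ path in $K$ meets $S_0$. The following holds at all times.
\begin{enumerate}[label=$(*)$]
\item If $K$ has been updated and $x\in V(K)$, then some past step had a target $y\in V(K)$ and a value $m$ such that currently $\psi(x)+\eps(x)\le m+\gamma(y,x)$.
\end{enumerate}
Indeed, let the latest update of $K$ have target $y$ and value $m$. If it was of type (a), or if $y\in S_0$, then this step is as required. Otherwise, just before it, $K$ had level $m$ and a non-empty root, and this root did not contain $y$ since the link was violated. The preceding update of $K$ was therefore of type (a), with the same value $m$ and a target $y'$ in another piece than $y$. Now $\psi(x)+\eps(x)=m+2$, and at least one of $\gamma(y,x)$ and $\gamma(y',x)$ equals $2$. This proves~$(*)$.

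Take any step and apply $(*)$ repeatedly, going back in time. We obtain a sequence of steps, numbered $1,\dots,t$ in chronological order and ending with the given one, with the following properties. Step $i$ has value $m_i$ and uses a link $e_i$ from $x_i$ to $y_i$. For $i<t$, the strong component $K_i$ of $y_i$ contains $x_{i+1}$, and
\begin{equation}\label{eq:chain}
 m_{i+1}\le m_i+\gamma(y_i,x_{i+1})-q(e_{i+1}).
\end{equation}
The strong component of $x_1$ had not been updated before step $1$, so $m_1\le1$.

We claim that $K_1,\dots,K_t$ are distinct. If not, choose $i<j$ with $K_i=K_j$ and $j-i$ minimal. Join the links $e_{i+1},\dots,e_j$ by a $y_l$--$x_{l+1}$ path in $K_l$ for each $l$ with $i<l<j$, and by a $y_j$--$x_{i+1}$ path in $K_i$. The result is a cycle of $R$. Let $n$ be its number of negative arcs. Then $n\ge1$, since no cycle of $R_0$ contains a link. By Lemma~\ref{lem:residual}, at most $n$ indices $l$ with $i<l<j$ have $\gamma(y_l,x_{l+1})=2$.

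Let $h$ be the level of $K_i$ just before step $i+1$. Then $m_{i+1}\le h+1-q(e_{i+1})$, and~\eqref{eq:chain} gives
\[
 m_j\le h+1+2n-4n<h.
\]
But just before step $j$ the level of $K_j=K_i$ is at least $h$, contradicting~\eqref{eq:value}. This proves the claim. Hence $t\le|V(R)|$, and $m_t\le2|V(R)|$ by~\eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for mixed graphs]
Take a labelling as in Lemma~\ref{lem:labelling}. Then $\psi$ does not decrease along any edge of $R_0$, and it decreases by at most $4$ along a negative arc. For $v\in V(\cC)$ put $\Delta(v):=\psi(\vin v)-\psi(\vout v)$, and let
\[
 X:=S_1\cup\{v\in V(\cC):\Delta(v)>0\}.
\]
The arcs $r_v$ show that $\Delta(v)\ge-4$ for $v\in S_1$ and $\Delta(v)\ge0$ otherwise. On each $C\in\cC$ the integers $\Delta(v)$ sum to zero. So at most $4|S\cap V(C)|$ vertices of $C-S$ have $\Delta(v)>0$, and $|X\cap V(C)|\le5|S\cap V(C)|$.

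Suppose that a cycle $C'$ of $G-X$ contains a vertex $s\in S$; then $s\in S_0$. Follow $C'$, replacing each vertex $v\in V(\cC)$ by the arc $r_v$ traversed backwards, and each arc by its copy in $R$ if it has one. This gives a closed walk $W$ without repeated edges in the underlying graph of $R_0$. As $C'$ avoids $X$, the function $\psi$ never decreases along $W$, and so it is constant on $W$. By~\eqref{eq:link}, both ends of every link on $W$ lie in roots.

Let $e$ be an edge of $W$ at $s$. Since $s$ lies in no root, $e$ is not a link, so it belongs to a strong component $K$. Either all of $W$ lies in $K$, or the maximal subwalk of $W$ in $K$ that contains $e$ has both ends in the root of $K$. The root is connected in $K-e$, and $W$ uses $e$ only once. In both cases $e$ is not a bridge of $K$, contrary to Lemma~\ref{lem:bridge}.
\end{proof}

\subsection{Counterexamples to smaller constants}\label{subsec:examples}

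A single cycle with one vertex in $S$ shows that $c\ge1$ in every class of graphs. We now give the examples for bidirected and mixed graphs.

\begin{proof}[Proof of Proposition~\ref{prop:bidirected}]
Take vertices $v_0,\dots,v_{2k}$. For all $i<j$, add an edge $v_iv_j$ with sign $-$ at both ends. Also add a new vertex $s_{ij}$ and edges $v_is_{ij}$ and $v_js_{ij}$, which have sign $+$ at $v_i$ and $v_j$ and different signs at $s_{ij}$. Call this graph $B_k$, and let $S_k$ be the set of all $s_{ij}$.

Every cycle of $B_k$ alternates between edges $v_iv_j$ and paths $v_is_{ij}v_j$. So it contains twice as many of the vertices $v_i$ as vertices of $S_k$, and $\nu(B_k,S_k)\le k$. Each triangle $v_is_{ij}v_j$ is a cycle, and $k$ of them are disjoint, so equality holds.

The vertices $v_1,\dots,v_{2k}$ hit all cycles. Conversely, in a set that hits all these triangles we may replace each $s_{ij}$ by $v_i$. The resulting set contains one of any two vertices $v_i,v_j$, so it has size at least $2k$.
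\end{proof}

\begin{remark}
The proof of \cite[Theorem~2.3]{BGGJR} works with \emph{$1$-regular} matrices, those in which every non-singular square submatrix has an integral inverse. It uses that appending the rows of an identity matrix preserves this property. For non-integral matrices this is not so: the matrix $\bigl(\tfrac12\ \ 1\bigr)$ is $1$-regular, but the inverse of $\left(\begin{smallmatrix}1&0\\ 1/2&1\end{smallmatrix}\right)$ is not integral. For $B_1$, the linear program in that proof has no integral optimal solution, since half the sum of the three triangles is feasible and has value $3/2$.
\end{remark}

Although $c=1$ works for undirected and for directed graphs, it fails when both kinds of edges are present.

\begin{proposition}\label{prop:mixed}
There are a mixed graph $G$ and a set $S\subseteq V(G)$ with $\nu(G,S)=1$ and $\tau(G,S)=2$. Moreover, $G$ has an $S$-optimal packing $\cC$ such that no two vertices of $V(\cC)$ hit all $S$-cycles.
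\end{proposition}

\begin{proof}
Let $G$ have vertices $x_i,y_i,z_i$ for $i\in\Z_4$, and two further vertices $s_0=s_2$ and $s_1=s_3$, which form $S$. For each $i$, add the arcs $x_iy_i$, $x_iz_i$, $z_iy_i$ and $y_ix_{i+1}$, and the undirected edge $z_is_i$.

Every $S$-cycle traverses $z_{i+2}s_iz_i$ for some $i$. It must enter this path from $x_{i+2}$ and continue with $y_ix_{i+1}$. It cannot go on with $z_{i+1}s_{i+1}z_{i+3}y_{i+3}x_i$, as both out-neighbours of $x_i$ have already been used. So it is the cycle
\[
 C_i:=s_i\,z_i\,y_i\,x_{i+1}\,y_{i+1}\,x_{i+2}\,z_{i+2}\,s_i,
\]
possibly with $z_{i+1}$ inserted after $x_{i+1}$. The cycles $C_1$, $C_2$ and $C_3$ meet $C_0$ in the sets
\[
 \{y_1,x_2\},\qquad\{s_0,z_0,z_2\},\qquad\{y_0,x_1\}.
\]
By symmetry any two $S$-cycles meet, so $\nu(G,S)=1$ and $\{C_0\}$ is $S$-optimal. The three displayed sets are disjoint. Hence a hitting set inside $V(C_0)$ needs three vertices, and no single vertex hits all $S$-cycles. As $|S|=2$, we have $\tau(G,S)=2$.
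\end{proof}

\begin{question}
Does $\tau(G,S)\le2\nu(G,S)$ hold in all mixed graphs? Does Theorem~\ref{thm:main} hold for them with $c=3$?
\end{question}

\section{An Application: Directed Tree-Width versus Cycle-Width}\label{sec:width}

We begin with the two parameters in Corollary~\ref{cor:dtw}.

\begin{definition}[\cite{HRW}; see also \cite{BGGJR}]
Let $D$ be a directed or bidirected graph. The \emph{cycle porosity} of a cut $\delta(A)$ is the maximum of $|E(\cC)\cap\delta(A)|$ over all packings $\cC$. A \emph{cycle-decomposition} of $D$ is a tree whose inner nodes have degree three and whose leaves are the vertices of $D$. Each edge of the tree splits the leaves into two \emph{sides} and so defines a cut of $D$. The \emph{cycle-width} $\cycw(D)$ is the least $k$ such that, for some cycle-decomposition, all these cuts have cycle porosity at most $k$.
\end{definition}

\begin{definition}[\cite{JRST}]
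Let $D$ be a directed graph and $Z\subseteq V(D)$. A set $A\subseteq V(D)\setminus Z$ is \emph{$Z$-normal} if every directed walk in $D-Z$ with both ends in $A$ stays in $A$. An \emph{arboreal decomposition} of $D$ is a rooted tree with a non-empty \emph{bag} $W_t\subseteq V(D)$ for each node $t$ and a \emph{guard} $Z_e\subseteq V(D)$ for each edge $e$, such that the bags partition $V(D)$ and the union of the bags below each edge $e$ is $Z_e$-normal. Let $\Gamma_t$ be the union of $W_t$ and the guards of the edges at $t$. The \emph{directed tree-width} $\dtw(D)$ is the minimum of $\max_t|\Gamma_t|-1$ over all arboreal decompositions.
\end{definition}

A cycle crosses every cut an even number of times. Weights of both signs let us turn this into a saving of a factor two.

\begin{lemma}\label{lem:guard}
Let $\delta(A)$ be a cut of cycle porosity $k$ in a bidirected graph $D$. Then at most $k$ vertices suffice to hit all cycles that have an edge in $\delta(A)$. If $D$ is directed, then $k/2$ vertices suffice.
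\end{lemma}

\begin{proof}
Let $w$ be $1$ on $A$, $-1$ on $E[A]$, and $0$ elsewhere. Summing the degrees of a cycle $C$ over $A$ shows that $w(C)=|E(C)\cap\delta(A)|/2$. So the maximum weight of a packing is $k/2$, and Corollary~\ref{cor:weighted} applies.
\end{proof}

We combine this with the usual recursive construction of a decomposition from balanced separators, as in~\cite{JRST}.

\begin{proof}[Proof of Corollary~\ref{cor:dtw}]
Write $\cycw(D)=2g$, and fix a cycle-decomposition $T$ that attains this value. If $g=0$, then $D$ is acyclic and $\dtw(D)=0$. So let $g\ge1$. We first show the following.
\begin{enumerate}[label=$(\dagger)$]
\item For every set $Z'$ of at most $3g+1$ vertices there is a set $Y$ of at most $g$ vertices such that every strong component of $D-Y$ contains at most $2g$ vertices of $Z'$.
\end{enumerate}
Suppose that every edge of $T$ has a side with more than $2g$ vertices of $Z'$, and orient it towards that side. A sink of this orientation is not a leaf. Each of its three branches contains at most $|Z'|-2g-1$ vertices of $Z'$. So $|Z'|\le3(|Z'|-2g-1)$, which contradicts $|Z'|\le3g+1$. Hence some edge of $T$ has at most $2g$ vertices of $Z'$ on each side. Apply Lemma~\ref{lem:guard} to its cut to obtain $Y$. Every arc in a strong component of $D-Y$ lies on a cycle of $D-Y$, so each such component lies on one side. This proves~$(\dagger)$.

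Now let $|Z|\le3g$, and let $K$ be a non-empty union of vertex sets of strong components of $D-Z$. By induction on $|K|$ we construct a rooted tree with non-empty bags that partition $K$, and with guards that satisfy the normality condition in $D$, such that $|\Gamma_t|\le4g+1$ for all nodes $t$ and $|\Gamma_t\cup Z|\le4g+1$ for the root. The case $K=V(D)$ and $Z=\emptyset$ gives $\dtw(D)\le4g$, as desired.

Pick $v\in K$, put $Z':=Z\cup\{v\}$, and take $Y$ from $(\dagger)$. The root gets the bag $W:=K\cap(Y\cup\{v\})$. Let $K'$ be the vertex set of a strong component of $D[K\setminus W]$, and let $L\supseteq K'$ be the vertex set of a strong component of $D-Y$. Put
\[
 Z_{K'}:=Y\cup(Z'\cap L),
\]
so that $|Z_{K'}|\le3g$. The strong component of $D-Z_{K'}$ that contains $K'$ lies in $L$, and so it avoids $Z'\cup Y$. It therefore lies in $K\setminus W$ and has vertex set $K'$. In particular, $K'$ is $Z_{K'}$-normal. Apply the induction hypothesis to $K'$ and $Z_{K'}$, and attach the resulting tree to the root by an edge with guard $Z_{K'}$. Do this for every $K'$. At the root $t$ we then have $\Gamma_t\cup Z\subseteq Z'\cup Y$, a set of size at most $4g+1$.
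\end{proof}

For the cops and robber game of~\cite{JRST}, in which the robber moves within strong components, Lemma~\ref{lem:guard} gives the exact constant.

\begin{corollary}\label{cor:cops}
If a directed graph $D$ has a cycle, then $\frac32\cycw(D)$ cops can catch the robber on $D$. This is best possible for every positive value of the cycle-width.
\end{corollary}

\begin{proof}
We use the strategy from~\cite{GKW,BGGJR}. Let $\cycw(D)=2g$, and fix a cycle-decomposition that attains this value. For each of its edges $e$, Lemma~\ref{lem:guard} gives a set $Y_e$ of at most $g$ vertices such that every strong component of $D-Y_e$ lies on one side of $e$. The cops occupy some $Y_e$. If the robber's side is a single vertex, one more cop catches her. Otherwise the cops also occupy $Y_{e'}$ and $Y_{e''}$, where $e'$ and $e''$ are the edges adjacent to $e$ on her side. She is then confined beyond one of them, say $e'$, and the cops keep only $Y_{e'}$ occupied. Her side shrinks each time, and at most $3g$ cops are used.

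For sharpness, consider the complete directed graph on $3g$ vertices. It needs $3g$ cops. A tree with a node whose three branches have $g$ leaves each shows that its cycle-width is at most $2g$, and hence exactly $2g$.
\end{proof}

The same graph has directed tree-width $3g-1$ by~\cite{JRST}. So the optimal factor in Corollary~\ref{cor:dtw} lies between $3/2$ and $2$.

Finally, the proof of the linear bound on bidirected tree-width in \cite[Section~3]{BGGJR} uses \cite[Theorem~2.3]{BGGJR} only to hit the cycles across a cut of cycle porosity at most $k$ with at most $k$ vertices. Lemma~\ref{lem:guard} provides exactly this, so that bound holds as stated there.

\end{document}
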